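\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}

\begin{document}
\title{\bf\Large Short proofs for rainbow triangles in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The color degree of a vertex in an edge-colored graph counts the different colors at that vertex. Li, Ning, Xu and Zhang (European J. Combin. 36 (2014) 453--459) proved that an edge-colored graph on $n$ vertices has a rainbow triangle whenever its color degrees sum to at least $n(n+1)/2$. We prove this in a few lines: in the absence of rainbow triangles, deleting a vertex of minimum ordinary degree lowers the sum by at most $n$. The same step proves their condition on the numbers of edges and colors. We also obtain their characterization at minimum color degree $n/2$ from one count of triangles, without any result on the Caccetta--H\"{a}ggkvist Conjecture.
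\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple and have at least one vertex. We write $N(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, and $e(G)$ for the number of edges of a graph $G$.

A \emph{colored graph} is a graph $G$ in which each edge $uv$ carries a color $C(uv)$; adjacent edges may have the same color. The number of colors used on $G$ is $c(G)$, and the number used on the edges at $v$ is the \emph{color degree} $d^c(v)$. A triangle is \emph{rainbow} if it carries three colors.

Our purpose is to simplify the proofs of the theorems of Li, Ning, Xu and Zhang \cite{LNXZ} on rainbow triangles. We keep their numbering. The first two theorems give global conditions, and the second is our main concern.

\begin{theorem}[Li et al. \cite{LNXZ}]\label{th1}
Every colored graph $G$ of order $n$ with $e(G)+c(G)\geq n(n+1)/2$ has a rainbow triangle.
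\end{theorem}

\begin{theorem}[Li et al. \cite{LNXZ}]\label{th2}
Every colored graph $G$ of order $n$ with $\sum_{v\in V(G)}d^c(v)\geq n(n+1)/2$ has a rainbow triangle.
\end{theorem}

As noted in \cite{LNXZ}, neither bound can be lowered. The complete graph on $\{1,\ldots,n\}$ with $C(ij)=\min\{i,j\}$ has no rainbow triangle and misses each bound by one.

Theorem \ref{th2} contains the following statement, conjectured by Li and Wang \cite{Li_Wang} and proved independently by H. Li \cite{Li}.

\begin{corollary}\label{co1}
Every colored graph of order $n$ with all color degrees at least $(n+1)/2$ has a rainbow triangle.
\end{corollary}

The proof of Theorem \ref{th2} in \cite{LNXZ} passes to an edge-minimal subgraph, orients it, builds a new coloring from the orientation, and applies Theorem \ref{th1} to that coloring. Theorem \ref{th1} is in turn proved by averaging over vertex deletions in a minimal counterexample, with the help of Tur\'{a}n's theorem. The only other proof of Theorem \ref{th2} that we know of, in an extension by Ehard and Mohr \cite{Ehard_Mohr}, builds on the same reduction. H. Li's proof of Corollary \ref{co1} (see also \cite[Section 2]{CMNO}) uses an edge-minimal subgraph as well, followed by averaging in an auxiliary digraph.

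We prove Theorem \ref{th2} directly, with no edge-minimal subgraph, orientation, recoloring or averaging, and without Theorem \ref{th1}. Induction by vertex deletion comes from the proof of Theorem \ref{th1} in \cite{LNXZ}, and colors occurring only once at a vertex play a role in both \cite{LNXZ} and \cite{Li}. The new point is to delete a vertex of minimum \emph{ordinary} degree. The loss in the color degree sum is at most this degree plus the size of an independent set, and hence at most $n$. The same step gives Theorem \ref{th1}, as well as the extensions of both theorems to $k$ rainbow triangles in \cite{Ehard_Mohr}.

The next theorem strengthens Corollary \ref{co1}.

\begin{theorem}[Li et al. \cite{LNXZ}]\label{th3}
Suppose that a colored graph $G$ of order $n$ has no rainbow triangle and that all its color degrees are at least $n/2$. Then either $n$ is even and $G=K_{n/2,n/2}$, or $n=4$ and $G\in\{K_4-e,K_4\}$.
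\end{theorem}

Both exceptions occur: color a $4$-cycle alternately red and blue, and add one or two red chords.

In \cite{LNXZ}, Theorem \ref{th3} is reduced to Theorem \ref{th5} below. That theorem is proved by an induction with several cases, which twice invokes Shen's partial result \cite{Shen} on the Caccetta--H\"{a}ggkvist Conjecture. For large $n$, Czygrinow, Molla and Nagle \cite{CMN} extended Theorem \ref{th3} to cliques by regularity and stability methods.

Our proof of Theorem \ref{th3} compares Goodman's lower bound \cite{Goodman} on the number of triangles with the number of pairs of adjacent edges of equal color. This method is not new. Aharoni, DeVos and Holzman \cite{ADH} used Goodman's bound to find rainbow triangles under conditions on the color classes. Closest to our argument, Ning and Tian \cite[Section 2]{Ning_Tian} combined the very two estimates we use in order to count rainbow triangles when all color degrees are at least $(n+1)/2$. What we add is that at $n/2$ these estimates alone force the extremal structure for every $n\geq 5$. Both estimates are proved below.

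Finally, we turn to \emph{oriented graphs}, that is, graphs in which each edge has been given one direction. For an oriented graph $D$, let $a(D)$ be the number of arcs, $d^-(v)$ the in-degree of $v$, and $N^+(v)$ the set of out-neighbors of $v$. Let $\omega^+(v)$ be the number of weak components of the induced subdigraph $D[N^+(v)]$. The following two theorems served in \cite{LNXZ} as steps toward Theorems \ref{th2} and \ref{th3}. Here they are consequences.

\begin{theorem}[Li et al. \cite{LNXZ}]\label{th4}
Every oriented graph $D$ of order $n$ with $a(D)+\sum_{v\in V(D)}\omega^+(v)\geq n(n+1)/2$ has a directed triangle.
\end{theorem}

\begin{theorem}[Li et al. \cite{LNXZ}]\label{th5}
Suppose that an oriented graph $D$ of order $n$ has no directed triangle and that $d^-(v)+\omega^+(v)\geq n/2$ for all $v\in V(D)$. Then $n$ is even and the underlying graph of $D$ is $K_{n/2,n/2}$.
\end{theorem}

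The proofs that follow rely on no outside result.

\section{Proofs of the theorems}

For a vertex $v$ of a colored graph, put
\[
S(v)=\{u\in N(v): uv \text{ is the only edge of color } C(uv) \text{ at } u\}.
\]
Deleting $v$ lowers the color degree of each vertex of $S(v)$ by one, and leaves the color degrees of the other remaining vertices unchanged.

\begin{lemma}\label{le1}
Let $v$ be a vertex of minimum degree in a colored graph of order $n$ without rainbow triangles. If $I\subseteq S(v)$ and the edges from $v$ to $I$ have distinct colors, then $d(v)+|I|\leq n$.
\end{lemma}

\begin{proof}
Suppose that $u,w\in I$ are adjacent. Then $C(uv)\neq C(wv)$, and $C(uw)$ differs from both because $u,w\in S(v)$. This gives a rainbow triangle. So $I$ is independent, and any $u\in I$ yields $d(v)\leq d(u)\leq n-|I|$. If $I$ is empty, the inequality is trivial.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.}

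We show by induction on $n$ that $e(G)+c(G)<n(n+1)/2$ if $G$ has no rainbow triangle. For $n=1$ this reads $0<1$. Let $n\geq 2$, and let $v$ have minimum degree. For each color of $G$ that is absent from $G-v$, choose one edge $vu$ of that color, and let $I$ be the set of the chosen ends $u$. Every other edge at such a vertex $u$ lies in $G-v$, so $I\subseteq S(v)$. By the induction hypothesis and Lemma \ref{le1},
\[
e(G)+c(G)=e(G-v)+c(G-v)+d(v)+|I|<\frac{n(n-1)}{2}+n=\frac{n(n+1)}{2},
\]
as required. {\hfill$\Box$}

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}

Write $\sigma(G)$ for the sum of the color degrees of $G$. We show by induction on $n$ that $\sigma(G)<n(n+1)/2$ if $G$ has no rainbow triangle. For $n=1$ this reads $0<1$. Let $n\geq 2$, let $v$ have minimum degree, and put $S=S(v)$. Choose one edge of each color at $v$, and let $R\subseteq N(v)$ be the set of their other ends, so that $|R|=d^c(v)$. Lemma \ref{le1}, applied to $I=R\cap S$, gives
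\[
\sigma(G)-\sigma(G-v)=|R|+|S|=|R\cup S|+|R\cap S|\leq d(v)+|R\cap S|\leq n.
\]
Hence $\sigma(G)<n(n-1)/2+n=n(n+1)/2$. {\hfill$\Box$}

\begin{remark}
Allow rainbow triangles in Lemma \ref{le1}, and suppose that $r$ of them contain $v$. Each edge inside $I$ forms a rainbow triangle with $v$, so a vertex of $I$ has at most $r$ neighbors in $I$, and the conclusion becomes $d(v)+|I|\leq n+r$. Deleting $v$ destroys exactly $r$ rainbow triangles. The two inductions therefore show that, if $G$ has exactly $k$ rainbow triangles, then both $e(G)+c(G)$ and $\sigma(G)$ are at most $n(n+1)/2+k-1$. These are the extensions due to Ehard and Mohr \cite{Ehard_Mohr}.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{th3}.}

The hypotheses cannot hold for $n=1$, nor for $n=3$, where color degrees of at least $2$ make $G$ a rainbow triangle. For $n=2$ we have $G=K_{1,1}$. For $n=4$ the missing edges form a matching, so $G$ is $K_4$, $K_4-e$ or $K_{2,2}$.

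Now let $n\geq 5$. Let $t$ be the number of triangles of $G$, and put $x_v=d(v)-n/2$. Then
\begin{equation}\label{eq1}
0\leq x_v\leq n/2-1<n-3 \quad\text{for all } v\in V(G).
\end{equation}

\begin{claim}\label{cl1}
$3t\geq\sum_v d(v)x_v$.
\end{claim}

\begin{proof}
An edge $uv$ lies in $|N(u)\cap N(v)|\geq d(u)+d(v)-n=x_u+x_v$ triangles. Sum over all edges.
\end{proof}

\begin{claim}\label{cl2}
$2t\leq\sum_v x_v(x_v+1)$.
\end{claim}

\begin{proof}
List the edges at $v$, starting with one edge of each color. There remain $q=d(v)-d^c(v)\leq x_v$ edges, and the $i$th of these shares its color with at most $i$ earlier edges of the list. So at most $1+\cdots+q\leq x_v(x_v+1)/2$ pairs of edges at $v$ have equal colors. Since no triangle is rainbow, each triangle contains such a pair at one of its vertices, and the pair determines the triangle.
\end{proof}

As $2d(v)=n+2x_v$, the two claims give
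\[
\sum_v x_v(n-3-x_v)=2\sum_v d(v)x_v-3\sum_v x_v(x_v+1)\leq 6t-6t=0.
\]
By \eqref{eq1}, every $x_v$ is zero, and then $t=0$ by Claim \ref{cl2}. Thus $G$ is triangle-free and regular of degree $n/2$; in particular, $n$ is even. The neighborhoods of two adjacent vertices are disjoint independent sets of size $n/2$, so they partition $V(G)$. By regularity, all edges between them are present, and $G=K_{n/2,n/2}$. {\hfill$\Box$}

\medskip
\noindent\textbf{Proof of Theorem \ref{th4}.}

Suppose that $D$ has no directed triangle. Following \cite{LNXZ}, color its underlying graph $G$ by giving the arc from $u$ to $w$ the color $(u,H)$, where $H$ is the weak component of $D[N^+(u)]$ containing $w$. In each triangle some vertex sends arcs to the other two. These two arcs have the same color because their heads are adjacent, so $G$ has no rainbow triangle. Moreover, $d^c(v)=d^-(v)+\omega^+(v)$ for every $v$. Theorem \ref{th2} now gives $a(D)+\sum_v\omega^+(v)=\sum_v d^c(v)<n(n+1)/2$. {\hfill$\Box$}

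\medskip
\noindent\textbf{Proof of Theorem \ref{th5}.}

Theorem \ref{th3} applies to the colored graph $G$ of the preceding proof, so it remains to exclude $G=K_4-e$ and $G=K_4$. In these graphs every $4$-cycle has a chord, and a chord of a directed $4$-cycle creates a directed triangle. Hence $D$ would be acyclic and would have a vertex $v$ with $d^-(v)=0$. Every neighborhood in $K_4-e$ or $K_4$ induces a connected graph, so $d^-(v)+\omega^+(v)=1<n/2$, contrary to the hypothesis. {\hfill$\Box$}

\end{document}
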